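\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\GX}{\varGamma_X}
\newcommand{\mucl}{\mu_{\mathrm{cl}}}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\FV}{\mathcal{FV}}
\newcommand{\one}{\mathbf{1}}

\title{Cluster measures on configuration spaces:\\
a short proof of quasi-invariance\\ and integration by parts}
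\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The law of a cluster point process in $X=\RR^d$ is analysed by moving
finitely many clusters at a time. This gives short proofs of the
theorems of Bogachev and Daletskii that a Gibbs cluster measure is
$\Diff_0(X)$-quasi-invariant and admits integration by parts, with
their formulas for the density and the logarithmic derivative. The
tools are Fubini's theorem and finite-dimensional calculus. The
centres need not be Gibbsian, quasi-invariance needs no moment
assumption, and first moments suffice for the equilibrium dynamics.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $\GX$ be the space of locally finite subsets (\emph{configurations})
of $X=\RR^d$. The analysis on $\GX$ developed by Albeverio, Kondratiev
and R\"ockner rests on two properties of the underlying measure:
quasi-invariance under the group $\Diff_0(X)$ of compactly supported
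diffeomorphisms, and an integration-by-parts formula. The first yields
unitary representations of the group \cite{VGG}, and the second leads
to a Dirichlet form and a diffusion. Poisson and Gibbs measures were
treated in \cite{AKR1,AKR2}.

Bogachev and Daletskii established both properties for cluster
processes, first with Poisson centres \cite{BD-P} and then with Gibbs
centres \cite{BD-G}. In \cite{BD-G} the measure is lifted to
configurations of pairs (centre, cluster). The lift is shown to be
Gibbsian, the equations of Ruelle and Nguyen--Zessin are applied to
it, and the conclusions are brought back to $\GX$ by duality.

The simplest earlier treatment known to us, and the closest to ours,
is their subsequent paper \cite{BD-M}, which allows arbitrary centre
processes on Riemannian manifolds. The insight that all smoothness
comes from the clusters, so that the centres can be held fixed, belongs
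to that paper; a measurable numbering of the centres also appears
there. It keeps the projection construction, which involves
generalized configurations of pairs, a skew-product measure specified
by its Laplace functional, measurability of the projections and
identification of the image measure.\footnote{This description is
based on Sections 1--3 of \cite{BD-M}. We have not compared our
calculations with those in its Section~4, and claim no novelty for the
formulas concerning a single cluster. Statement numbers in \cite{BD-G}
refer to the preprint of July 2010.}

The aim of this note is to show that the definition of the process
already suffices. Number the clusters, let $\zeta$ be their union, and
let $T_n$ apply $\varphi\in\Diff_0(X)$ to the first $n$ clusters only.
Since only finitely many clusters meet $\supp\varphi$, we have
$\varphi(\zeta)=\zeta\circ T_n$ for all large $n$. Hence, for any
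measurable $A\subset\GX$,
\begin{equation}\label{eq:idea}
\{\varphi(\zeta)\in A\}\subset\bigcup_{n}T_n^{-1}\{\zeta\in A\}.
\end{equation}
If clusters have a positive density, then $T_n$ preserves null sets,
being a change of finitely many variables. So \eqref{eq:idea} proves
quasi-invariance. Keeping track of the Jacobians gives the density,
with no theorem on equivalence of infinite products and no moment
estimate (Section~\ref{sec:3.2}).

Integration by parts is performed in one cluster, and the results are
added up by means of a one-line bound (Sections~\ref{sec:2.2}
and~\ref{sec:3.3}). This bound is also all that the dynamics requires
(Section~\ref{sec:4}), so the second-order correlation functions and
$L^2$-estimates used for that purpose in \cite{BD-G} drop out.
Section~\ref{sec:2.3} checks that our statements contain those of
\cite{BD-G}, and the Appendix recovers its supplementary moment
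bounds. Irreducibility \cite[\S4.2]{BD-G} is not discussed.

The devices we use are classical. Inclusion \eqref{eq:idea} is the
usual reason, in ergodic theory, why a map that agrees piecewise with
non-singular maps is non-singular. Product measures on sequences of
points were used to represent $\Diff_0(X)$ in \cite{Hirai,VGG}, and
differentiation in the marks of a point process is the basis of
\cite{Bouleau}. The truncation in Section~\ref{sec:4} is a standard
one for gradient forms.

\section{Cluster measures via numbered clusters}\label{sec:2}

We define the process in Section~\ref{sec:2.1}, record the basic
estimate in Section~\ref{sec:2.2} and specialize to Gibbs centres in
Section~\ref{sec:2.3}.

\subsection{Cluster point processes}\label{sec:2.1}

Configurations are identified with counting measures, and $\GX$
carries the $\sigma$-algebra generated by the maps
$\gamma\mapsto\gamma(B)$ with $B$ Borel. A cluster is a vector
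$\bar y=(y_i)$ in $\frakX:=\bigsqcup_{n\ge0}X^n$, and $N(\bar y)$ is
the number of its coordinates. Maps of $X$, including translations,
act on $\frakX$ coordinatewise. Let $\rd\bar y$ be Lebesgue measure on
each $X^n$, with unit mass on $X^0$.

Fix any probability measure $\mu$ on $\GX$ and a probability measure
$\eta(\rd\bar y)=h(\bar y)\,\rd\bar y$ on $\frakX$, where
$h:\frakX\to[0,\infty)$ is Borel. Let $\xi,Y_1,Y_2,\dots$ be the
coordinates on
\[
\Omega:=\GX\times\frakX^{\NN},\qquad
\PP:=\mu\otimes\eta^{\otimes\NN}.
\]
Number the points of $\xi$ (the \emph{centres}) measurably as
$x_1,x_2,\dots$, say by increasing norm with ties broken
lexicographically. The $k$th cluster and the \emph{cluster point
process} are
\[
Z_k:=Y_k+x_k,\qquad \zeta:=\sum_k\sum_i\delta_{Z_{k,i}} .
\]
If $\xi$ is finite, all terms, factors and operations with index
$k>\xi(X)$ are omitted.

We assume throughout that the process is locally finite:
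\begin{equation}\label{eq:LF}
\zeta(K)<\infty\quad\text{a.s., for every compact }K\subset X.
\end{equation}
Given $\xi$, any two clusters have a joint Lebesgue density, so a.s.\
no two of the points $Z_{k,i}$ coincide. Thus $\zeta\in\GX$ a.s., and
the law $\mucl$ of $\zeta$ is the \emph{cluster measure}.

\subsection{A first-moment bound}\label{sec:2.2}

Consider the condition
\begin{equation}\label{eq:M}
C_K:=\sup_{y\in X}\EE\,\xi(K-y)<\infty\ \ \text{for compact }K,
\qquad \int_\frakX N\,\rd\eta<\infty .
\end{equation}
Each $Y_k$ has law $\eta$ and is independent of $\xi$. Hence, for
measurable weights $w_i\ge0$, Tonelli's theorem gives
\begin{equation}\label{eq:bound}
\EE\sum_{k,i}w_i(Y_k)\,\one_K(Z_{k,i})
=\int_\frakX\sum_i w_i(\bar y)\,\EE\,\xi(K-y_i)\,\eta(\rd\bar y)
\le C_K\int_\frakX\sum_i w_i\,\rd\eta .
\end{equation}
Taking $w_i=1$, we see that \eqref{eq:M} implies
$\EE\,\zeta(K)<\infty$, and therefore \eqref{eq:LF}.

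\subsection{The Gibbs case}\label{sec:2.3}

In \cite[\S3]{BD-G}, $\mu$ is a Gibbs measure whose first correlation
function $\kappa^1$, relative to a reference measure $\theta$, is
bounded. It is also assumed there that $\sup_y\theta(K-y)<\infty$ for
compact $K$ and that $\int N\,\rd\eta<\infty$. By definition
$\EE\,\xi(B)=\int_B\kappa^1\,\rd\theta$, so \eqref{eq:M} holds. We
need nothing else about $\mu$.

The formulas of \cite{BD-G} involve the marked configuration
$\hat\gamma=\{(x_k,Y_k)\}$ and the adjoint
$\mathcal I_{\mathfrak q}^*$ of the map $F\mapsto F(\zeta)$. The
adjoint is characterized by
$\EE[F(\zeta)G(\hat\gamma)]=\int F\,\mathcal I_{\mathfrak q}^*G\,\rd\mucl$
for bounded measurable $F$, which says that
\[
(\mathcal I_{\mathfrak q}^*G)(\gamma)=\EE[G(\hat\gamma)\mid\zeta=\gamma].
\]
With this translation, Theorem~\ref{th:QI}, Theorem~\ref{th:IBP} and
Corollaries~\ref{cor:V} and~\ref{cor:diff} below contain
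Theorems 3.5, 3.8, 3.10 and 4.2 of \cite{BD-G}, respectively.

\section{Quasi-invariance and integration by parts}\label{sec:3}

After fixing notation in Section~\ref{sec:3.1}, we prove the two main
theorems. The proofs are independent of each other.

\subsection{Cylinder functions and vector fields}\label{sec:3.1}

Write $\langle\phi,\gamma\rangle:=\int\phi\,\rd\gamma$. As in
\cite{AKR1}, let $\FC$ be the algebra of functions
\[
F(\gamma)=f(\langle\phi_1,\gamma\rangle,\dots,\langle\phi_m,\gamma\rangle),
\qquad f\in C_b^\infty(\RR^m),\quad\phi_j\in C_0^\infty(X),
\]
and let $\Vect_0(X)$ consist of the smooth compactly supported vector
fields on $X$. For $v\in\Vect_0(X)$ put
\begin{align*}
\nabla_xF(\gamma)&:=\sum_{j}\partial_jf(\langle\phi_1,\gamma\rangle,
\dots,\langle\phi_m,\gamma\rangle)\,\nabla\phi_j(x),\\
\nabla_vF(\gamma)&:=\sum_{x\in\gamma}\nabla_xF(\gamma)\cdot v(x).
\end{align*}
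Thus $\nabla_xF$ is the gradient of $F$ in the position of the point
$x\in\gamma$, and it is bounded uniformly in $x$ and $\gamma$. These
formulas also make sense when $\gamma$ has multiple points. Finally,
$\FV$ is the space of finite sums $V=\sum_jG_jv_j$ with $G_j\in\FC$
and $v_j\in\Vect_0(X)$, and $\nabla_VF:=\sum_jG_j\nabla_{v_j}F$.

\subsection{Quasi-invariance under $\Diff_0(X)$}\label{sec:3.2}

In this subsection we assume that
\begin{equation}\label{eq:P}
\text{on each }X^n,\text{ either }h>0\text{ a.e.\ or }h=0\text{ a.e.}
\end{equation}
(In \cite{BD-G}, $h>0$ a.e.\ on all of $\frakX$.) For
$\varphi\in\Diff_0(X)$ and $x\in X$, set
$\varphi_x(\bar y):=\varphi(\bar y+x)-x$. By \eqref{eq:P} and a change
of variables in each $X^n$, the image of $\eta$ under $\varphi_x$ is
$\rho_\varphi(x,\cdot)\,\eta$, where\footnote{The Jacobian of the
inverse map appearing here is the factor written
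$J_{\bar\varphi}(\bar y+x)^{-1}$ in \cite{BD-G}.}
\[
\rho_\varphi(x,\bar y):=\frac{h(\varphi_x^{-1}(\bar y))}{h(\bar y)}
\prod_i\bigl|\det D(\varphi^{-1})(y_i+x)\bigr|,
\]
with $\rho_\varphi:=1$ if $h(\bar y)=0$. Note that
$\rho_\varphi(x,\bar y)=1$ if no $y_i+x$ lies in $\supp\varphi$.

\begin{theorem}\label{th:QI}
Under \eqref{eq:LF} and \eqref{eq:P}, the measures
$\mucl\circ\varphi^{-1}$ and $\mucl$ are equivalent for every
$\varphi\in\Diff_0(X)$, and
\[
\frac{\rd(\mucl\circ\varphi^{-1})}{\rd\mucl}(\gamma)
=\EE[R\mid\zeta=\gamma],\qquad R:=\prod_k\rho_\varphi(x_k,Y_k).
\]
Almost surely, all but finitely many factors of $R$ equal $1$.
\end{theorem}

\begin{proof}
Let $T_n:\Omega\to\Omega$ replace $Y_k$ by $\varphi_{x_k}(Y_k)$ for
$k\le n$, and put $R_n:=\prod_{k\le n}\rho_\varphi(x_k,Y_k)$.
Integrating first over $Y_1,\dots,Y_n$, we have
$\EE[G\circ T_n]=\EE[GR_n]$ for every measurable $G\ge0$.

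Let $A_n$ be the event that no cluster $Z_k$ with $k>n$ meets
$\supp\varphi$. It does not depend on $Y_1,\dots,Y_n$, so it is
$T_n$-invariant. On $A_n$ we have $\zeta\circ T_n=\varphi(\zeta)$ and
$R_n=R$. Take $G=F(\zeta)\one_{A_n}$, where $F\ge0$ is measurable on
$\GX$ and is extended by zero to other counting measures. Then
\[
\EE\bigl[F(\varphi(\zeta))\,\one_{A_n}\bigr]
=\EE\bigl[F(\zeta)\,R\,\one_{A_n}\bigr].
\]
By \eqref{eq:LF}, $\one_{A_n}\uparrow1$ a.s. Hence
$\EE F(\varphi(\zeta))=\EE[F(\zeta)R]$, which is the density formula.
Applying it to $\varphi^{-1}$ as well gives equivalence.
\end{proof}

\begin{remark}
Condition \eqref{eq:LF} is needed for $\mucl$ to be a measure on $\GX$
at all, so it cannot be weakened. Independence of the clusters matters
only for the product form of $R$. Indeed, let $\PP$ be any law on
$\Omega$ satisfying \eqref{eq:LF} under which each $Y_k$, given all
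the other coordinates, has a density satisfying \eqref{eq:P}. Then
$T_n$ is a composition of one-cluster maps that preserve null sets,
and \eqref{eq:idea} still proves quasi-invariance.
\end{remark}

\subsection{Integration by parts}\label{sec:3.3}

Positivity of $h$ is no longer required. We assume instead that $h$ is
weakly differentiable on each $X^n$ and that
\begin{equation}\label{eq:S}
\int_\frakX\sum_i|\nabla_{y_i}h(\bar y)|\,\rd\bar y<\infty .
\end{equation}
This is the condition $h\in H^{1,1}(\frakX)$, which enters
\cite[Theorem~3.8]{BD-G} through Lemma~3.7 of that paper. Put
$b_i:=\nabla_{y_i}h/h$, with $b_i:=0$ on $\{h=0\}$. A weak gradient
vanishes a.e.\ on each level set \cite[Lemma~7.7]{GT}, so
$\nabla_{y_i}h=b_ih$ a.e. For $v\in\Vect_0(X)$ define
\[
\beta^v(x,\bar y):=\sum_i\bigl(b_i(\bar y)\cdot v(y_i+x)
+\Div v(y_i+x)\bigr).
\]

\begin{theorem}\label{th:IBP}
Under \eqref{eq:M} and \eqref{eq:S}, for every $v\in\Vect_0(X)$ the
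function
\[
B^v(\gamma):=\EE\Bigl[\,\sum_k\beta^v(x_k,Y_k)\Bigm|\zeta=\gamma\Bigr]
\]
is well defined and belongs to $L^1(\mucl)$, and
\begin{equation}\label{eq:IBP}
\int_{\GX}\nabla_vF\,\rd\mucl=-\int_{\GX}F\,B^v\,\rd\mucl,
\qquad F\in\FC.
\end{equation}
\end{theorem}

\begin{proof}
Put $\beta_k:=\beta^v(x_k,Y_k)$ and
$D_k:=\sum_i\nabla_{Z_{k,i}}F(\zeta)\cdot v(Z_{k,i})$, so that
$\nabla_vF(\zeta)=\sum_kD_k$. With $K:=\supp v$, $w_i:=1+|b_i|$ and a
constant $c=c(F,v)$, we have
\begin{equation}\label{eq:dom}
\sum_k\bigl(|D_k|+|\beta_k|\bigr)
\le c\sum_{k,i}w_i(Y_k)\,\one_K(Z_{k,i}).
\end{equation}
The right-hand side is integrable by \eqref{eq:M}, \eqref{eq:bound}
and \eqref{eq:S}. Hence $B^v\in L^1(\mucl)$, and it suffices to show
that $\EE[D_k+F(\zeta)\beta_k]=0$ for each $k$.

Fix $\xi$ and all $Y_l$ with $l\ne k$; the corresponding clusters a.s.\
form a locally finite configuration. As a function of
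$Y_k=\bar y\in X^n$, the quantity $F(\zeta)$ is then smooth and
bounded, with bounded gradient. Since $h\in W^{1,1}(X^n)$, the vector
field
\[
U(\bar y):=F(\zeta)\,h(\bar y)\,\bigl(v(y_1+x_k),\dots,v(y_n+x_k)\bigr)
\]
is of class $W^{1,1}$ on $X^n$, and the product rule gives
\[
\Div U=\bigl(D_k+F(\zeta)\beta_k\bigr)\,h .
\]
The divergence of a $W^{1,1}$ field on a Euclidean space has integral
zero, because $C_0^\infty$ is dense in $W^{1,1}$. Summing over $n$ and
integrating over the fixed variables completes the proof.
\end{proof}

\begin{corollary}\label{cor:V}
Assume \eqref{eq:M} and \eqref{eq:S}, and let $V=\sum_jG_jv_j\in\FV$.
Then $B^V:=\sum_j(G_jB^{v_j}+\nabla_{v_j}G_j)$ belongs to
$L^1(\mucl)$, and for $F_1,F_2\in\FC$
\begin{equation}\label{eq:IBPV}
\int_{\GX}\bigl(F_2\nabla_VF_1+F_1\nabla_VF_2\bigr)\,\rd\mucl
=-\int_{\GX}F_1F_2\,B^V\,\rd\mucl .
\end{equation}
\end{corollary}

\begin{proof}
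Apply \eqref{eq:IBP} to $F_1F_2G_j$ and $v_j$, and sum over $j$. All
terms are integrable because $\EE\,\zeta(K)<\infty$ for compact $K$.
\end{proof}

\section{The Dirichlet form and the associated diffusion}\label{sec:4}

We continue to assume only \eqref{eq:M} and \eqref{eq:S}. Let
$\mathcal H$ be the $L^2$-space of $\RR^d$-valued functions of
$(\gamma,x)$ with respect to the measure
$\gamma(\rd x)\,\mucl(\rd\gamma)$. Since $\EE\,\zeta(K)<\infty$ for
compact $K$, we have $\FV\subset\mathcal H$. For $F\in\FC$ the
gradient $\nabla F:(\gamma,x)\mapsto\nabla_xF(\gamma)$ lies in $\FV$,
so we may set
\[
\mathcal E(F_1,F_2):=(\nabla F_1,\nabla F_2)_{\mathcal H},
\qquad F_1,F_2\in\FC .
\]

\begin{theorem}\label{th:clos}
The form $(\mathcal E,\FC)$ is well defined on $\mucl$-equivalence
classes and is closable in $L^2(\mucl)$.
\end{theorem}

\begin{proof}
Let $F_n\in\FC$ satisfy $F_n\to0$ in $L^2(\mucl)$ and
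$\nabla F_n\to W$ in $\mathcal H$. Both claims follow once we show
that $W=0$ (for the first, take a constant sequence). Passing to a
subsequence, assume that $F_n\to0$ a.e. Then $\sin F_n\in\FC$ and
$\nabla\sin F_n=(\cos F_n)\nabla F_n\to W$ in $\mathcal H$. By
\eqref{eq:IBPV} and dominated convergence,
\[
(W,V)_{\mathcal H}=-\lim_{n\to\infty}\int_{\GX}(\sin F_n)\,B^V\,\rd\mucl=0,
\qquad V\in\FV .
\]
Taking $V=Gv$, we see that the integrable function
$\gamma\mapsto\sum_{x\in\gamma}W(\gamma,x)\cdot v(x)$ has zero
integral against every $G\in\FC$. It therefore vanishes a.e., because
the algebra $\FC$ contains $1$ and generates the $\sigma$-algebra of
$\GX$. Now let $v$ run through the coordinate vectors multiplied by
bump functions, one for each rational ball. This countable family
isolates each point of each configuration, so $W=0$.
\end{proof}

The passage from a closable form to a process is general theory, which
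we quote just as \cite{BD-G} does. Let $\ddot\varGamma_X$ be the space
of integer-valued Radon measures on $X$ with the vague topology. By
\cite{MR}, if a probability measure $\nu$ on $\GX$ satisfies
$\int\gamma(K)\,\nu(\rd\gamma)<\infty$ for compact $K$, and its
gradient form on $\FC$ is well defined and closable in $L^2(\nu)$,
then the closure is a quasi-regular local Dirichlet form on
$\ddot\varGamma_X$. By \cite[Chapters IV, V]{MR0}, such a form is
properly associated with a $\nu$-symmetric diffusion, unique up to
$\nu$-equivalence. As $1\in\FC$ and $\mathcal E(1,1)=0$,
Theorem~\ref{th:clos} has the following consequence.

\begin{corollary}\label{cor:diff}
Under \eqref{eq:M} and \eqref{eq:S}, the closure of $\mathcal E$ is
properly associated with a conservative diffusion on
$\ddot\varGamma_X$. This diffusion is unique up to
$\mucl$-equivalence, is $\mucl$-symmetric and leaves $\mucl$
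invariant.
\end{corollary}

\appendix
\section{Higher moments and the generator}

Nothing above depends on this appendix. It recovers the additional
integrability obtained in \cite[Lemmas 3.6(b), 3.9]{BD-G} under
stronger hypotheses, using the same expansion as that paper.

Fix $n\in\NN$ and a measure $\theta$ with
$c_K:=\sup_y\theta(K-y)<\infty$ for compact $K$. Suppose that the
correlation functions of $\mu$ of orders $m\le n$ are bounded by a
constant $a$, that is, for measurable $g\ge0$,
\begin{equation}\label{eq:corr}
\EE\sum_{k_1,\dots,k_m\ \text{distinct}}g(x_{k_1},\dots,x_{k_m})
\le a\int_{X^m}g\,\rd\theta^{\otimes m}.
\end{equation}
Let $w_i:=1+|b_i|$ as before, and put $w:=\sum_iw_i$. The assumptions
$N\in L^n(\eta)$ and
$\sum_i|\nabla_{y_i}h^{1/n}|\in L^n(\rd\bar y)$ of \cite{BD-G} imply
$w\in L^n(\eta)$, because $h^{1/n}b_i=n\nabla_{y_i}h^{1/n}$ a.e.

\begin{proposition}
If \eqref{eq:corr} holds and $w\in L^n(\eta)$, then $B^v$ and
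$\gamma\mapsto\gamma(K)$ belong to $L^n(\mucl)$ for all
$v\in\Vect_0(X)$ and all compact $K$.
\end{proposition}

\begin{proof}
Let $f(x,\bar y):=\sum_iw_i(\bar y)\one_K(y_i+x)$ and
$S:=\sum_kf(x_k,Y_k)$. Since $f^r\le w^{r-1}f$,
\[
I_r:=\iint f^r\,\rd\theta\,\rd\eta\le c_K\int w^r\,\rd\eta<\infty,
\qquad 1\le r\le n.
\]
Expand $S^n$ and group the terms by the partition $\pi$ of
$\{1,\dots,n\}$ that records which indices $k$ coincide. Independence
and \eqref{eq:corr} give
$\EE S^n\le a\sum_\pi\prod_{J\in\pi}I_{|J|}<\infty$. Now
$\zeta(K)\le S$, and for $K=\supp v$ we have $\sum_k|\beta_k|\le cS$
by \eqref{eq:dom}. Conditional expectation does not increase the
$L^n$-norm, so both claims follow.
\end{proof}

For $n=2$ it follows that $HF:=-B^{\nabla F}\in L^2(\mucl)$ for all
$F\in\FC$, and \eqref{eq:IBPV} gives
$\mathcal E(G,F)=\int G\,HF\,\rd\mucl$ for $G\in\FC$. Thus $\FC$ lies
in the domain of the generator of the closed form, which acts on it as
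$H$ (cf.\ \cite[Theorem~4.1]{BD-G}).

\end{document}
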